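\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathrm{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\tX}{\tilde{\mathbf{X}}}
\newcommand{\WL}{\mathbf{W}_{\mathrm{LDA}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{A short proof that kurtosis recovers the linear discriminant\\ of matrix-valued data}
\author{Claude}
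\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radoji\v{c}i\'c, Nordhausen and Virta showed that the linear discriminant of a mixture of two matrix normal distributions can be assembled, without labels, from successive rank-one projections of extreme kurtosis. We give a short proof of this theorem in which none of the successive optimization problems is solved. It uses the additivity of cumulants, the equality case of the Cauchy--Schwarz inequality and a rank count. We then deduce the companion theorem for Mardia's kurtosis and the strong consistency of the sample estimators. For the first index, consistency of the estimated discriminant needs no assumption on singular values.
\end{abstract}

\section{Introduction}\label{sec:intro}

Projection pursuit looks for structure in multivariate data by optimizing an index over low-dimensional projections \citep{friedman1974,huber1985}. With kurtosis as the index it can find clusters. For a mixture of two normal distributions with a common covariance matrix, \citet{pena2001} showed that a direction of extreme kurtosis is the direction of linear discriminant analysis (LDA), apart from two exceptional mixing proportions. The efficiency of the resulting estimator was determined by \citet{rnv2021b}.

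When the observation is a $p\times q$ matrix $\bX$, a search over the projections $\bu'\bX\bv$ involves far fewer parameters than a search over all linear combinations of its entries. The discriminant $\WL$ is then a matrix of some rank $d$, which one such projection cannot in general capture. The main theorem of \citet{rnv2021a}, restated as Theorem~\ref{theo:kappa} below, says that $\WL$ is an explicit weighted sum of $d$ successive optimizers $\bu_j\bv_j'$ of kurtosis, each subject to constraints determined by its predecessors.

The original proof finds these optimizers. It starts from a formula of \citet{pena2017} for the kurtosis of a mixture, analyzes the resulting rational function, whitens, and obtains the first pair from the variational characterization of singular values. It then evaluates the constraints at that pair and continues inductively. Finally, it computes the distribution of each optimal projection to find the weights, keeping track of three families of signs. Our proof replaces this by three observations.
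\begin{itemize}
\item[i)] The excess kurtosis of $\bu'\bX\bv$ is a constant times the square of the ratio $\theta=(\bu'\bH\bv)^2/\mathrm{Var}(\bu'\bX\bv)$, where $\bH$ is the difference of the group means. The weight in the theorem is an ordinary coefficient of an orthogonal expansion, and this holds for every pair, optimal or not.
\item[ii)] The matrix in the $k$th constraint is exactly the matrix in the denominator of $\theta(\,\cdot\,,\bv_k)$. The Cauchy--Schwarz inequality therefore turns that constraint into all the orthogonality relations we need, with no knowledge of the earlier pairs.
\item[iii)] These relations make $\WL$ block diagonal, and its rank leaves no room for a remainder.
\end{itemize}
The proof needs no induction, whitening or spectral theory. The singular value decomposition appears only afterwards, as a corollary.

The ingredients are classical. Computing the kurtosis of a projection through cumulants is standard in independent component analysis; for normal mixtures see \citet{alashwali2016} and \citet{virta2016}, and for recent formulas of the same kind see \citet{javed2026} and \citet{grozavescu2026}. Diagonalizing a bilinear form by maximizing it goes back to Jordan \citep[see][]{stewart1993}, and observation ii) is modeled on the orthogonality of the canonical variates of \citet{hotelling1936}. Our contribution is to apply this idea in the inner product supplied by the constraints, which lets each step be treated on its own. Comparisons and theorem numbers refer to the preprint \citep{rnv2021a}. We have not seen the proofs in its expanded journal version \citep{rnv2025}, and we know of no other proof.

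Section~\ref{sec:notation} defines the indices and their optimizers. Section~\ref{sec:lda} states the two recovery theorems, Section~\ref{sec:limiting} treats the sample versions, and Section~\ref{sec:discussion} comments on the scope of the argument. All proofs are in Appendix~\ref{sec:proofs}, and none relies on a result from the papers cited above.

\section{Notation}\label{sec:notation}

Let $\tX:=\bX-\E(\bX)$. For non-zero $\bu\in\mathbb{R}^p$ and $\bv\in\mathbb{R}^q$, the simultaneous and the mode-wise index are
\[
\kappa_{\bX}(\bu,\bv):=\frac{\E\{(\bu'\tX\bv)^4\}}{[\E\{(\bu'\tX\bv)^2\}]^2},
\qquad
\psi_{\bX}(\bu):=\E\Big(\big[\bu'\tX\{\E(\tX'\bu\bu'\tX)\}^{-1}\tX'\bu\big]^2\Big).
\]
The second is the multivariate kurtosis of $\bX'\bu$ in the sense of \citet{mardia1970}, and $\psi_{\bX'}(\bv)$ is its counterpart for the transpose. Neither index depends on the lengths or signs of its arguments.

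Given pairs of unit vectors $(\bu_1,\bv_1),\ldots,(\bu_d,\bv_d)$ with $d\le\min\{p,q\}$, put
\[
\bG_{1k}:=\E(\tX\bv_k\bv_k'\tX'),\qquad \bG_{2k}:=\E(\tX'\bu_k\bu_k'\tX),
\]
and define, for $k=1,\ldots,d+1$, the decreasing subspaces
\[
\cL_k:=\{\bu\in\mathbb{R}^p \mid \bu'\bG_{1i}\bu_i=0 \text{ for all } i<k\},\qquad
\cM_k:=\{\bv\in\mathbb{R}^q \mid \bv'\bG_{2i}\bv_i=0 \text{ for all } i<k\}.
\]
The pairs form a \emph{sequence of minimizers} of $\kappa_{\bX}$ if each $(\bu_k,\bv_k)$ minimizes $\kappa_{\bX}$ over the pairs of unit vectors in $\cL_k\times\cM_k$. They form a sequence of minimizers of $(\psi_{\bX},\psi_{\bX'})$ if each $\bu_k$ minimizes $\psi_{\bX}$ over the unit vectors of $\cL_k$ and each $\bv_k$ minimizes $\psi_{\bX'}$ over those of $\cM_k$. Maximizers are defined likewise. Under the model below the indices are continuous, so such sequences exist by compactness.

\section{Group separation by successive projections}\label{sec:lda}

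\subsection{The mixture and its discriminant}

From now on,
\begin{equation}\label{eq:model}
\bX\sim\alpha_1\,\mathcal{N}_{p\times q}(\bT_1,\bA,\bB)+\alpha_2\,\mathcal{N}_{p\times q}(\bT_2,\bA,\bB),
\end{equation}
with $\alpha_1=1-\alpha_2\in(0,1)$, positive definite $\bA$ and $\bB$, and $\bH:=\bT_2-\bT_1\neq\mathbf{0}$. Here $\mathcal{N}_{p\times q}(\bT,\bA,\bB)$ is the law of $\bT+\bA^{1/2}\mathbf{Z}\bB^{1/2}$ for a matrix $\mathbf{Z}$ of independent standard normal variables. Up to an additive constant, the log-likelihood ratio of the two groups is $\mathrm{tr}(\WL'\bX)$, where
\[
\WL:=\bA^{-1}\bH\bB^{-1}.
\]
We set $d:=\mathrm{rank}(\bH)$ and
\[
\beta:=\alpha_1\alpha_2,\qquad \delta:=\beta(1-6\beta)=6\beta\{(\alpha_1-1/2)^2-1/12\}.
\]
Let $\cA_{\min}$, $\cA_0$ and $\cA_{\max}$ be the sets of $\alpha_1$ for which $|\alpha_1-1/2|$ is less than, equal to and greater than $1/\sqrt{12}$. On these sets $\delta$ is negative, zero and positive, respectively. The word \emph{optimizer} means minimizer when $\alpha_1\in\cA_{\min}$ and maximizer when $\alpha_1\in\cA_{\max}$.

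\subsection{The simultaneous index}

For $\alpha_1\notin\cA_0$ and a sequence of pairs, write $y_j:=\bu_j'\tX\bv_j$ and
\begin{equation}\label{eq:weights}
\theta_j:=\sqrt{\max\Big\{\frac{\kappa_{\bX}(\bu_j,\bv_j)-3}{\delta},0\Big\}},\quad
\lambda_j:=\sqrt{\max\Big\{\frac{\theta_j}{1-\beta\theta_j},0\Big\}},\quad
w_j:=\frac{s_j\lambda_j\sqrt{1+\beta\lambda_j^2}}{\sqrt{\E(y_j^2)}},
\end{equation}
where, for $\alpha_1\ne1/2$, $s_j$ is the sign of $\E(y_j^3)/(\alpha_1-\alpha_2)$.

\begin{theorem}[\citealp{rnv2021a}, Theorem 1]\label{theo:kappa}
Under model \eqref{eq:model}, the following hold.
\begin{itemize}
\item[i)] If $\alpha_1\in\cA_{\min}\setminus\{1/2\}$, every sequence of $d$ minimizers of $\kappa_{\bX}$ has $s_1,\ldots,s_d\in\{-1,1\}$ and
\begin{equation}\label{eq:main}
\sum_{j=1}^d w_j\,\bu_j\bv_j'=\WL.
\end{equation}
\item[ii)] If $\alpha_1\in\cA_0$, then $\kappa_{\bX}$ is identically $3$.
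\item[iii)] If $\alpha_1\in\cA_{\max}$, the conclusion of i) holds for every sequence of $d$ maximizers.
\end{itemize}
\end{theorem}

The next result is a by-product of the proof. Its first part is the description of the optimizers on which the original proof is built. Its second part justifies the sign rule that \citet{rnv2021a} suggest, on experimental grounds, for groups of equal size. Let $\bR:=\bA^{-1/2}\bH\bB^{-1/2}$.

\begin{corollary}\label{cor:svd}
Let $\alpha_1\notin\cA_0$, with $\alpha_1=1/2$ allowed, and take any sequence of $d$ optimizers of $\kappa_{\bX}$.
\begin{itemize}
\item[i)] The non-zero singular values of $\bR$ are $\lambda_1\ge\cdots\ge\lambda_d$, and $\bA^{1/2}\bu_j$ and $\bB^{1/2}\bv_j$ are proportional to corresponding left and right singular vectors.
\item[ii)] If $s_j$ is taken to be the sign of $\E(y_jy_1)$, the sum in \eqref{eq:main} equals $\pm\WL$.
\end{itemize}
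\end{corollary}

\subsection{The mode-wise index}

For the mode-wise index, the weights are given by \eqref{eq:weights} with $\psi_{\bX}(\bu_j)-q(q+2)$ in place of $\kappa_{\bX}(\bu_j,\bv_j)-3$.

\begin{theorem}[\citealp{rnv2021a}, Theorem 2]\label{theo:psi}
Under model \eqref{eq:model}, suppose that the non-zero singular values of $\bR$ are distinct. Then parts i) and iii) of Theorem~\ref{theo:kappa} hold with $(\psi_{\bX},\psi_{\bX'})$ in place of $\kappa_{\bX}$. If $\alpha_1\in\cA_0$, then $\psi_{\bX}\equiv q(q+2)$ and $\psi_{\bX'}\equiv p(p+2)$.
\end{theorem}

The original proof evaluates $\psi_{\bX}$ through moments of normal quadratic forms and the Sherman--Morrison formula. We avoid this calculation by using the known fact that a two-group normal mixture has independent coordinates in a suitable basis \citep{virta2016,rnv2021b}.

\section{Large-sample behavior}\label{sec:limiting}

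Let $\bX_1,\bX_2,\ldots$ be independent copies of $\bX$. Replace the distribution of $\bX$ by the empirical distribution of the first $n$ observations in the indices, constraints and weights, keeping $\alpha_1$ and $d$ at their true values. For each $n$, choose any sequence $(\bu_{nj},\bv_{nj})$, $j\le d$, of sample optimizers, with weights $w_{nj}$, and put $\bW_n:=\sum_{j=1}^d w_{nj}\bu_{nj}\bv_{nj}'$.

\begin{theorem}\label{theo:consistency}
Assume model \eqref{eq:model} with $\alpha_1\notin\cA_0$. For the mode-wise index, assume also that the non-zero singular values of $\bR$ are distinct. Then, almost surely:
\begin{itemize}
\item[i)] $\bW_n\to\WL$, provided that $\alpha_1\neq1/2$;
\item[ii)] if the non-zero singular values of $\bR$ are distinct, $\bu_{nj}$ and $\bv_{nj}$ converge up to sign to the vectors $\bu_j$ and $\bv_j$ of Corollary~\ref{cor:svd}.
\end{itemize}
\end{theorem}

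This contains Theorem 5 and Corollary 3 of \citet{rnv2021a}, which assume distinct singular values for both indices. We use the usual subsequence argument for extremum estimators, as they do for one pair at a time. Applying it to all $d$ pairs at once removes the need for uniqueness in part i), since Theorem~\ref{theo:kappa} holds for every limit point.

\section{Discussion}\label{sec:discussion}

The quantity $\beta\theta$ is the squared correlation between a projection and the unobserved label. The $k$th constraints say that $\bu'\bX\bv_k$ and $\bu_k'\bX\bv$ are uncorrelated with $y_k$. Thus the index and the constraints refer to the same inner product, which explains why these constraints are the right ones.

Steps 2 and 3 of the proof of Theorem~\ref{theo:kappa} see the index only through $\theta$. They therefore apply unchanged to maximizers of the squared excess kurtosis $\delta^2\theta^4$ when $\delta\ne0$, and of the squared skewness $\beta^2(\alpha_1-\alpha_2)^2\theta^3$ when $\alpha_1\neq1/2$. We have not addressed the asymptotic normality and high-dimensional consistency obtained by \citet{rnv2025}.

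\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{theo:kappa}]
\emph{Step 1: the index and the weights.}
We may write $\tX=\xi\bH+\bN$, where $\bN\sim\mathcal{N}_{p\times q}(\mathbf{0},\bA,\bB)$ and $\xi$ is independent of $\bN$ and takes the values $-\alpha_2$ and $\alpha_1$ with probabilities $\alpha_1$ and $\alpha_2$. The second, third and fourth cumulants of $\xi$ are $\beta$, $\beta(\alpha_1-\alpha_2)$ and $\delta$. For non-zero $\bu,\bv$, put
\[
m:=\bu'\bH\bv,\qquad t:=(\bu'\bA\bu)(\bv'\bB\bv),\qquad y:=\bu'\tX\bv .
\]
Then $y$ is $m\xi$ plus an independent $\mathcal{N}(0,t)$ variable. Cumulants add, and normal cumulants vanish beyond the second, so
\begin{equation}\label{eq:cumulants}
\E(y^2)=t+\beta m^2,\quad \E(y^3)=\beta(\alpha_1-\alpha_2)m^3,\quad
\kappa_{\bX}=3+\delta\theta^2,\quad\text{where }\theta(\bu,\bv):=\frac{m^2}{\E(y^2)}.
\end{equation}
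This proves ii). In both i) and iii), the sign of $\delta$ shows that $(\bu_k,\bv_k)$ maximizes $\theta$ over the pairs of non-zero vectors in $\cL_k\times\cM_k$.

At $(\bu_j,\bv_j)$, \eqref{eq:cumulants} gives $s_j=\mathrm{sign}(m)$, $\theta_j=\theta$ and $1-\beta\theta=t/\E(y^2)$. Hence $\lambda_j^2=m^2/t$ and $1+\beta\lambda_j^2=\E(y^2)/t$, and so
\[
w_j=c(\bu_j,\bv_j),\qquad\text{where } c(\bu,\bv):=m/t .
\]

\emph{Step 2: orthogonality.}
Fix $k\le d$, and give $\cL_k$ the inner product $\langle\cdot,\cdot\rangle$ defined by the positive definite matrix
\begin{equation}\label{eq:G}
\bG_{1k}=(\bv_k'\bB\bv_k)\bA+\beta\,\bH\bv_k\bv_k'\bH'.
\end{equation}
By definition, $\cL_{k+1}$ is the orthogonal complement of $\bu_k$ in $\cL_k$. Choose $\br\in\cL_k$ with $\bu'\bH\bv_k=\langle\bu,\br\rangle$ for all $\bu\in\cL_k$. Then $\bu_k$ maximizes $\theta(\bu,\bv_k)=\langle\bu,\br\rangle^2/\langle\bu,\bu\rangle$, so by the equality case of the Cauchy--Schwarz inequality $\br$ is a multiple of $\bu_k$, possibly zero. Thus every $\bu\in\cL_{k+1}$ has $\bu'\bH\bv_k=0$, and \eqref{eq:G} reduces its constraint $\bu'\bG_{1k}\bu_k=0$ to $\bu'\bA\bu_k=0$. The same argument applies to $\bX'$, so
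\begin{equation}\label{eq:orth}
\bu'\bH\bv_k=\bu'\bA\bu_k=0\quad(\bu\in\cL_{k+1}),\qquad
\bu_k'\bH\bv=\bv_k'\bB\bv=0\quad(\bv\in\cM_{k+1}).
\end{equation}

\emph{Step 3: the rank.}
The space $\cL_{d+1}$ is defined by $d$ equations, so it contains non-zero $\bA$-orthogonal vectors $\bu_{d+1},\ldots,\bu_p$. For $k\le d$, every $\bu_i$ with $i>k$ lies in $\cL_{k+1}$. By \eqref{eq:orth}, $\bu_1,\ldots,\bu_p$ is therefore an $\bA$-orthogonal basis. Construct a $\bB$-orthogonal basis $\bv_1,\ldots,\bv_q$ in the same way. Then
\begin{equation}\label{eq:expansion}
\WL=\sum_{i=1}^p\sum_{j=1}^q c(\bu_i,\bv_j)\,\bu_i\bv_j',
\end{equation}
as one checks by multiplying by $\bu_i'\bA$ on the left and $\bB\bv_j$ on the right. The matrix of coefficients has rank $d$, like $\WL$, and by \eqref{eq:orth} it has the form
\[
\begin{pmatrix}\mathrm{diag}(w_1,\ldots,w_d)&\mathbf{0}\\ \mathbf{0}&\bC\end{pmatrix}.
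\]
A non-zero entry of $\bC$ would give a pair with $\theta>0$ that is feasible at every step. Then all $d$ maxima of $\theta$ would be positive, every $w_k$ would be non-zero, and the rank would exceed $d$. So $\bC$ has no non-zero entry, and \eqref{eq:expansion} is \eqref{eq:main}. As the rank is $d$, no $w_k$ vanishes, and hence $s_k\in\{-1,1\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:svd}]
The condition $\alpha_1\ne1/2$ was used above only to obtain $s_j=\mathrm{sign}(m_j)$, where $m_j:=\bu_j'\bH\bv_j$. So \eqref{eq:orth} and $\WL=\sum_{j\le d}c(\bu_j,\bv_j)\bu_j\bv_j'$, with all $m_j\ne0$, hold whenever $\alpha_1\notin\cA_0$.

For i), rescale so that $\bu_j'\bA\bu_j=\bv_j'\bB\bv_j=1$ and $m_j>0$. Then $c(\bu_j,\bv_j)=\lambda_j$, and
\begin{equation}\label{eq:svd}
\bR=\bA^{1/2}\WL\bB^{1/2}=\sum_{j=1}^d\lambda_j(\bA^{1/2}\bu_j)(\bB^{1/2}\bv_j)'
\end{equation}
is a singular value decomposition. The feasible sets shrink, so $\theta_j=\lambda_j^2/(1+\beta\lambda_j^2)$ is non-increasing, and so is $\lambda_j$.

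For ii), \eqref{eq:orth} gives $\E(y_jy_1)=(\bu_j'\bA\bu_1)(\bv_j'\bB\bv_1)+\beta m_jm_1=\beta m_jm_1$ for $j>1$. The new signs are thus $\mathrm{sign}(m_j)\,\mathrm{sign}(m_1)$, also for $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:psi}]
The vector $\tX'\bu$ is $\xi\bH'\bu$ plus independent $\mathcal{N}_q\{\mathbf{0},(\bu'\bA\bu)\bB\}$ noise, and Mardia's kurtosis is invariant under invertible linear maps. After standardizing the noise and rotating, we may replace this vector by $\xi\sqrt{z}\,\mathbf{e}_1$ plus standard normal noise, where $\mathbf{e}_1=(1,0,\ldots,0)'$ and
\[
z=z(\bu):=\bu'\bH\bB^{-1}\bH'\bu/(\bu'\bA\bu).
\]
The coordinates are now independent, and all but the first are normal. For independent standardized $x_1,\ldots,x_q$ we have $\E\{(\sum_i x_i^2)^2\}=\sum_i\E(x_i^4)+q(q-1)$. Applying \eqref{eq:cumulants} to the first coordinate, with $m^2=z$ and $t=1$, gives
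\begin{equation}\label{eq:psi}
\psi_{\bX}(\bu)=q(q+2)+\delta\{z/(1+\beta z)\}^2 .
\end{equation}
With its transposed version, this settles the case $\alpha_1\in\cA_0$. In all other cases it shows that $\bu_k$ maximizes $z$ on $\cL_k$.

Fix a sequence $(\bar\bu_k,\bar\bv_k)$ of optimizers of $\kappa_{\bX}$, and extend it as in Step 3 to bases, scaled to be $\bA$- and $\bB$-orthonormal. Let $\sigma_1>\cdots>\sigma_d>0$ be the non-zero singular values of $\bR$. By \eqref{eq:svd},
\[
z\Big(\sum_{i=1}^p a_i\bar\bu_i\Big)=\sum_{i=1}^d\sigma_i^2a_i^2\Big/\sum_{i=1}^p a_i^2 .
\]
Suppose that the two sequences agree up to scaling before step $k$. Then they have the same space $\cL_k$, which by \eqref{eq:orth} is spanned by $\bar\bu_k,\ldots,\bar\bu_p$. On this space only multiples of $\bar\bu_k$ maximize $z$. Hence $\bu_k$ is a multiple of $\bar\bu_k$, and likewise $\bv_k$ is a multiple of $\bar\bv_k$. By induction, $(\bu_k,\bv_k)$ is a sequence of optimizers of $\kappa_{\bX}$, also when $\alpha_1=1/2$. Since $z(\bu_k)=\sigma_k^2$, both indices give $\theta_k=\sigma_k^2/(1+\beta\sigma_k^2)$ and hence the same weights. Theorem~\ref{theo:kappa} now applies.
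\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:consistency}]
Work on the almost sure event on which all joint sample moments of the entries of $\bX$, up to order four, converge. The indices, the constraint matrices and the moments of a projection are rational functions of these moments and of the directions. At the population moments their denominators are non-zero for all unit directions. So the sample optimizers exist for large $n$, and each of these sample quantities, evaluated along convergent directions, tends to its population value at the limit.

From any subsequence, extract a further one along which $(\bu_{nk},\bv_{nk})\to(\bu_k,\bv_k)$ for all $k\le d$. The sample constraint vectors then converge to $\bg_k:=\bG_{1k}\bu_k$. We have $\bu_j'\bg_k=0$ for $j>k$ and $\bu_k'\bg_k>0$, so the matrix $(\bu_j'\bg_k)$ is triangular and invertible, and $\bg_1,\ldots,\bg_d$ are linearly independent. Consequently, the orthogonal projections onto the sample versions of $\cL_k$ converge to the projection onto $\cL_k$. Every unit vector of $\cL_k$ is therefore a limit of unit vectors that are feasible in the sample problems, and the same is true for $\cM_k$. Passing to the limit in the inequalities that express optimality shows that $(\bu_k,\bv_k)$ is a sequence of population optimizers.

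If $\alpha_1\neq1/2$, this limit satisfies \eqref{eq:main} by Theorem~\ref{theo:kappa} or~\ref{theo:psi}. It also has $\E(y_k^3)\ne0$ and $\beta\theta_k<1$, so the weights converge, and $\bW_n\to\WL$ along the extracted subsequence. The first subsequence was arbitrary, which proves i). If the non-zero singular values are distinct, Corollary~\ref{cor:svd} and the proof of Theorem~\ref{theo:psi} show that the limit is unique up to signs, which proves ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alashwali and Kent(2016)]{alashwali2016}
Alashwali, F. and Kent, J.~T. (2016). The use of a common location measure in the invariant coordinate selection and projection pursuit. \emph{Journal of Multivariate Analysis}, 152:145--161.

\bibitem[Friedman and Tukey(1974)]{friedman1974}
Friedman, J.~H. and Tukey, J.~W. (1974). A projection pursuit algorithm for exploratory data analysis. \emph{IEEE Transactions on Computers}, C-23(9):881--890.

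\bibitem[Grozavescu and Girolami(2026)]{grozavescu2026}
Grozavescu, R.~D. and Girolami, M. (2026). Search dimension in unlabeled projection pursuit: A scaling law for subspace restriction. arXiv:2609.37917.

\bibitem[Hotelling(1936)]{hotelling1936}
Hotelling, H. (1936). Relations between two sets of variates. \emph{Biometrika}, 28:321--377.

\bibitem[Huber(1985)]{huber1985}
Huber, P.~J. (1985). Projection pursuit. \emph{Annals of Statistics}, 13:435--475.

\bibitem[Javed(2026)]{javed2026}
Javed, F. (2026). The kurtosis of normal variance-mean mixtures. arXiv:2606.22951.

\bibitem[Mardia(1970)]{mardia1970}
Mardia, K.~V. (1970). Measures of multivariate skewness and kurtosis with applications. \emph{Biometrika}, 57(3):519--530.

\bibitem[Pe\~na and Prieto(2001)]{pena2001}
Pe\~na, D. and Prieto, F.~J. (2001). Cluster identification using projections. \emph{Journal of the American Statistical Association}, 96(456):1433--1445.

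\bibitem[Pe\~na et~al.(2017)]{pena2017}
Pe\~na, D., Prieto, F.~J., and Rend\'on, C. (2017). Clustering big data by extreme kurtosis projections. Working Paper 24522, Universidad Carlos III de Madrid.

\bibitem[Radoji\v{c}i\'c et~al.(2021a)]{rnv2021a}
Radoji\v{c}i\'c, U., Nordhausen, K., and Virta, J. (2021a). Kurtosis-based projection pursuit for matrix-valued data. arXiv:2109.04167.

\bibitem[Radoji\v{c}i\'c et~al.(2021b)]{rnv2021b}
Radoji\v{c}i\'c, U., Nordhausen, K., and Virta, J. (2021b). Large-sample properties of unsupervised estimation of the linear discriminant using projection pursuit. \emph{Electronic Journal of Statistics}, 15:6677--6739.

\bibitem[Radoji\v{c}i\'c et~al.(2025)]{rnv2025}
Radoji\v{c}i\'c, U., Nordhausen, K., and Virta, J. (2025). Kurtosis-based projection pursuit for matrix-valued data. \emph{Annals of Statistics}, 53(6):2563--2591.

\bibitem[Stewart(1993)]{stewart1993}
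Stewart, G.~W. (1993). On the early history of the singular value decomposition. \emph{SIAM Review}, 35(4):551--566.

\bibitem[Virta et~al.(2016)]{virta2016}
Virta, J., Nordhausen, K., and Oja, H. (2016). Projection pursuit for non-Gaussian independent components. arXiv:1612.05445.

\end{thebibliography}
\end{document}
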